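\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\begin{Large}
\centerline{\bf A note on winning sets and strong incompressibility}
\end{Large}

\vskip+0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\begin{small}
We answer a question of Broderick, Fishman, Kleinbock, Reich and Weiss. For every $\alpha<1/2$ and $n\ge 2$ there is an $\alpha$-winning set in $\R^n$ with countably many linear images that have no common point. The bound $1/2$ is sharp: the $1/2$-winning sets are strongly incompressible, and they are exactly the hyperplane absolute winning sets.
\end{small}
\vskip+0.7cm

{\bf 1. Introduction.}\,\,\, In W.M. Schmidt's $(\alpha,\beta)$-game \cite{SCH}, where $\alpha,\beta\in(0,1)$, Bob and Alice alternately choose closed Euclidean balls $B_0\supset A_0\supset B_1\supset A_1\supset\cdots$ in $\R^n$. The radius of $A_t$ is $\alpha$ times that of $B_t$, and the radius of $B_{t+1}$ is $\beta$ times that of $A_t$. A set $S$ is {\it $(\alpha,\beta)$-winning} if Alice can force the common point of the balls to lie in $S$. It is {\it $\alpha$-winning} if this holds for every $\beta$, and {\it winning} if it is $\alpha$-winning for some $\alpha$. Put
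$$
\gamma=\gamma(\alpha,\beta)=1+\alpha\beta-2\alpha .
$$
If $\gamma\le 0$, only $\R^n$ itself is $(\alpha,\beta)$-winning \cite{SCH}. So the interesting values of $\alpha$ are $0<\alpha\le 1/2$.

Let $f_1,f_2,\dots$ map a non-empty open set $U\subset\R^n$ onto open subsets of $\R^n$, and consider the set
\begin{equation}
\bigcap_{i}f_i^{-1}(S).
\label{int}
\end{equation}
S.G. Dani \cite{DA} calls $S$ {\it incompressible} if (\ref{int}) has Hausdorff dimension $n$ whenever the $f_i$ are bi-Lipschitz with a common constant. Following \cite{BFKRW}, we call $S$ {\it strongly incompressible} if this is true for all sequences of bi-Lipschitz maps, with no bound on the constants. {\it Strong $C^1$} and {\it strong affine incompressibility} are defined in the same way, using arbitrary sequences of $C^1$ diffeomorphisms and of non-singular affine maps.

{\bf Theorem A.} (W.M. Schmidt \cite{SCH}, S.G. Dani \cite{DA})\,\,\, {\it A countable intersection of $\alpha$-winning sets is $\alpha$-winning. Every winning set is incompressible. For $n=1$ every winning set is strongly $C^1$ incompressible.}

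To remove the bound on the constants in higher dimensions, R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss \cite{BFKRW} introduced the {\it hyperplane absolute game}, which extends a game of C. McMullen \cite{MC}. It has a parameter $b\in(0,1/3)$. After Bob has chosen a ball of radius $r$, Alice deletes the $\delta$-neighbourhood of an affine hyperplane, where $0<\delta\le br$. Bob then chooses a ball of radius at least $br$ in the rest of his previous ball. Alice wins if the intersection of Bob's balls meets $S$. If she can win for every $b$, then $S$ is {\it hyperplane absolute winning} (HAW).

{\bf Theorem B.} (see \cite{BFKRW}, and \cite{MC} for $n=1$)\,\,\, {\it A HAW set is $\alpha$-winning for all $\alpha<1/2$ and is strongly $C^1$ incompressible. For $n=1$ it is strongly incompressible.}

The last section of \cite{BFKRW} asks whether there is a winning set which is not strongly (strongly affinely, strongly $C^1$) incompressible, and whether the intersection (\ref{int}) can even be empty for a winning set. The same section contains a winning set in $\R^2$ with a diffeomorphic image which is not winning. That set has full measure, so it does not decide the question.

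The relation between the two games was determined on the line by D. Badziahin, S. Harrap, E. Nesharim and D. Simmons.

{\bf Theorem C.} (see \cite{BHNS})\,\,\, {\it A subset of $\R$ is $1/2$-winning if and only if it is HAW.}

We answer all three forms of the question from \cite{BFKRW}, for every $n$ and every $\alpha$.

{\bf Theorem 1.}\,\,\, {\it Let $n\ge 2$, $\alpha\in(0,1/2)$ and
$$
f(z_1,z_2,\dots,z_n)=(2z_1,z_2,\dots,z_n).
$$
Then there is an $\alpha$-winning Borel set $S\subset\R^n$ such that $\bigcap_{j\ge 0}f^{-j}(S)=\varnothing$.}

On the line, Theorem A rules out such an example with $C^1$ maps. It does not rule out bi-Lipschitz maps.

{\bf Theorem 2.}\,\,\, {\it Let $\alpha\in(0,1/2)$. Then there are an $\alpha$-winning Borel set $S\subset\R$ and bi-Lipschitz homeomorphisms $f_i$ of $\R$ for which the set (\ref{int}) is empty.}

At $\alpha=1/2$ there are no such examples.

{\bf Theorem 3.}\,\,\, {\it Let $S\subset\R^n$ be $1/2$-winning, let $I\subset \R^n$ be a closed cube, and let $f_1,f_2,\ldots: I\to\R^n$ be bi-Lipschitz maps. Then the set (\ref{int}) has Hausdorff dimension $n$.}

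A $C^1$ diffeomorphism is bi-Lipschitz on each closed cube in its domain. So Theorems 1, 2, 3 and A give the complete answer.

{\bf Corollary 1.}\,\,\, {\it Let $\alpha\in(0,1/2]$. All $\alpha$-winning sets in $\R^n$ are strongly incompressible if and only if $\alpha=1/2$. All of them are strongly $C^1$ incompressible if and only if $\alpha=1/2$ or $n=1$, and the same criterion holds for strong affine incompressibility.}

The method of Theorem 3 also extends Theorem C to all dimensions, under a weaker hypothesis. No measurability is assumed.

{\bf Theorem 4.}\,\,\, {\it For any set $S\subset\R^n$ the following are equivalent:

{\rm (i)} $S$ is $1/2$-winning;

{\rm (ii)} $S$ is $\alpha$-winning for all $\alpha<1/2$;

{\rm (iii)} $S$ is $(\alpha_k,\beta_k)$-winning for some sequence of pairs such that $\sup\beta_k<1$ and $0<\gamma(\alpha_k,\beta_k)\to 0$;

{\rm (iv)} $S$ is HAW;

{\rm (v)} $S$ is $(\alpha,\beta)$-winning whenever $\gamma(\alpha,\beta)>0$.}

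The equivalence of (i) and (ii) is folklore (see \cite{BHNS}), and the main point is that (iii) implies (iv). Thus every result of \cite{BFKRW} on HAW sets, such as invariance under $C^1$ diffeomorphisms, holds for all sets with property (ii).

Section 2 contains three lemmas, from which Theorems 1 and 2 are deduced in Sections 3 and 4. Theorems 3 and 4 are proved in Sections 5 and 6, which are independent of Sections 2--4. We write $|\cdot|$ for the Euclidean norm, $B(x,\rho)$ for a closed ball, and $||\cdot||$ for the distance from a real number to $\Z$.

\vskip+0.3cm
{\bf 2. Lemmas for Theorems 1 and 2.}\,\,\, In Sections 2--4 the number $\alpha\in(0,1/2)$ is fixed. Put
$$
K_v=\{x\in\R:\ ||2^\ell x||\ge 2^{-v}\ \text{for all integers}\ \ell\ge 0\},\qquad Y=\bigcup_{v=2}^\infty K_v .
$$
By Lemma 1 of N.G. Moshchevitin's paper \cite{MO}, if non-zero vectors $u^{(r)}\in\Z^n$ satisfy $\inf_r|u^{(r+1)}|/|u^{(r)}|>1$, then the set $\{z:\inf_r||\langle u^{(r)},z\rangle||>0\}$ is $\alpha$-winning. Hence $Y$ is $\alpha$-winning in $\R$. By Theorem A, the set $Y\times Y\times\R^{n-2}$ is likewise $\alpha$-winning in $\R^n$.

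We say that a ball of radius $\rho$ has {\it level} $\ell\in\Z$ if $2^{-\ell-1}<\rho\le 2^{-\ell}$.

{\bf Lemma 1.}\,\,\, {\it Let $Z\subset\R$ be covered by intervals of length at most $(1-2\alpha)2^{-\ell}$ whose midpoints are at least $2^{2-\ell}$ apart. Fix a coordinate in $\R^n$. If Bob's ball has level $\ell$, then Alice can reply with a ball on which this coordinate takes no value in $Z$.}

Proof. On Bob's ball the coordinate ranges over a segment $[c-\rho,c+\rho]$ of length at most $2^{1-\ell}$. This segment meets at most one of the intervals. By symmetry we may suppose that the midpoint of that interval is at most $c$. Its right endpoint is then less than $c+(1-2\alpha)\rho$. Alice takes the ball on which the coordinate ranges over $[c+(1-2\alpha)\rho,c+\rho]$. $\square$

Bob's choice of $\beta$ and of the first radius determines the levels at which Alice moves. For a positive integer $P$, a {\it $P$-clock} is a set
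$$
L=\{\lfloor\sigma+\nu p\rfloor:\ \nu=0,1,2,\dots\},\qquad |\sigma|\le P,\quad 1\le p\le P .
$$
In any play, the levels of Bob's balls form a $P$-clock for some $P$. We need two properties of clocks.

(a) A $P$-clock meets $[u,u+P)$ for every integer $u\ge P$.

(b) For an integer $X\ge1$, the number of different sets $L\cap[0,X]$, where $L$ is a $P$-clock, is $O_P(X^4)$.

Property (a) is clear. For (b), note that $L\cap[0,X]$ is determined by which of the inequalities $\sigma+\nu p\ge\ell$ hold, where $0\le\nu\le X+P+1$ and $0\le\ell\le X+1$. The corresponding $O_P(X^2)$ lines cut the $(\sigma,p)$-plane into $O_P(X^4)$ faces of all dimensions.

A {\it pattern of width $W$} is a tuple $(\pi_0,\dots,\pi_q)$ of subsets of $\{0,\dots,W-1\}$. A tuple of clocks $(L_0,\dots,L_q)$ {\it fits it at $u$} if $u+\pi_i\subset L_i$ for all $i$.

{\bf Lemma 2.}\,\,\, {\it Fix $P_0,\dots,P_q$ and a family $\mathcal A$ of patterns of width $W$. Consider the tuples $(L_0,\dots,L_q)$ in which $L_i$ is a $P_i$-clock. Suppose that at each integer $u\ge\max P_i$ each tuple fits some pattern from $\mathcal A$. Then for every such $u$ there are $V$ and patterns $\Pi_0,\dots,\Pi_{V-1}\in\mathcal A$ such that every tuple fits $\Pi_v$ at $u+vW$ for some $v$.}

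Proof. Take $V$ large, and identify two tuples if their clocks agree on $[0,u+VW]$. By (b) there are $O(V^{4(q+1)})$ classes. Choose $\Pi_0,\Pi_1,\dots$ in turn. By the pigeonhole principle, we can choose $\Pi_v$ so that a proportion at least $1/\#\mathcal A$ of the remaining classes fit it at $u+vW$. Discard these classes. At the end $O\bigl(V^{4(q+1)}(1-1/\#\mathcal A)^V\bigr)$ classes remain, and for large $V$ this is less than $1$. $\square$

The next lemma is the hat guessing strategy on a complete bipartite graph due to S. Butler, M. Hajiaghayi, R. Kleinberg and T. Leighton \cite{HAT}. We include the proof.

{\bf Lemma 3.} (see \cite{HAT})\,\,\, {\it Let $Q\ge2$ and $\Sigma=\{0,\dots,Q-1\}$. There are $q,m$ and functions
$$
G_1,\dots,G_q:\Sigma^m\to\Sigma,\qquad H_1,\dots,H_m:\Sigma^q\to\Sigma
$$
such that for all $a\in\Sigma^q$ and $e\in\Sigma^m$, either $a_i=G_i(e)$ for some $i$, or $e_k=H_k(a)$ for some $k$.}

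Proof. Let $q=Q-1$, and let $H_1,\dots,H_m$ be all the functions $\Sigma^q\to\Sigma$. Given $e$, consider the vectors $a$ with $H_k(a)\ne e_k$ for all $k$. There are at most $q$ of them, because any $Q$ distinct vectors are mapped onto $\Sigma$ by some $H_k$. Choose a list $a^{(1)},\dots,a^{(q)}$ which contains all of them, and let $G_i(e)$ be the $i$-th coordinate of $a^{(i)}$. $\square$

\vskip+0.3cm
{\bf 3. Proof of Theorem 1.}\,\,\, We use one game for each of the points $f^j(z)$. When $j=0$, Alice knows coarse digits of $z_2$ while she influences finer digits of $z_1$. When $j$ is large, she knows those digits of $z_1$ while she influences the coarse digits of $z_2$. Lemma 3 will make her aims in these games incompatible.

Fix a power of two $Q\ge 4/(1-2\alpha)$, and take $q,m,G_i,H_k$ from Lemma 3. For $\ell\ge0$ define the digit
$$
d_\ell(x)=\lfloor Q2^{\ell-2}x\rfloor \bmod Q\ \in\Sigma .
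$$
For every $g\in\Sigma$ the set $Z=\{x:d_\ell(x)=g\}$ satisfies the hypothesis of Lemma 1. Call $x\in\R$ {\it $w$-stable} if
$$
d_\ell(x')=d_\ell(x)\quad\text{whenever}\quad \ell\ge0,\ \ |x'-x|\le 2^{-\ell-w}.
$$
The $w$-stable numbers form a Borel set. Each $x\in K_v$ is $w$-stable for all $w\ge v+\log_2Q$.

{\it Step 1. Tables.} A {\it type} is a tuple of positive integers
$$
\tau=(w;P_0;j_1,P_1;\dots;j_q,P_q)
$$
such that $j_1<\dots<j_q$ and
\begin{equation}
j_i\ge 2w+mP_0+P_1+\dots+P_{i-1},\qquad 1\le i\le q .
\label{type}
\end{equation}
Note that $P_i$ does not occur in the condition on $j_i$. A {\it table of type $\tau$} consists of non-negative integers $s_1,\dots,s_q$ and $t_1<\dots<t_m$ such that
\begin{equation}
s_i+w\le t_k\le s_i+j_i-w\qquad\text{for all } i,k .
\label{table}
\end{equation}
Let $L_i$ be a $P_i$-clock for $0\le i\le q$. We say that these clocks {\it fit} the table if $t_k\in L_0$ for all $k$ and $s_i\in L_i$ for all $i\ge1$.

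Put $W=w+mP_0+P_1+\dots+P_q$. For every integer $u\ge\max P_i$, any such clocks fit some table of type $\tau$ with entries in $[u,u+W)$. Indeed, by (a) we can choose successively
$$
s_q\in L_q\cap[u,u+P_q),\qquad s_i\in L_i\cap[s_{i+1},s_{i+1}+P_i)\quad(i=q-1,\dots,1),
$$
$$
t_k\in L_0\cap[s_1+w+(k-1)P_0,\ s_1+w+kP_0)\quad(k=1,\dots,m).
$$
Then $s_i\le s_1\le s_i+P_1+\dots+P_{i-1}$, so (\ref{table}) follows from (\ref{type}).

Condition (\ref{table}) is invariant under translations. So Lemma 2 applies to the patterns $(\{t_1,\dots,t_m\},\{s_1\},\dots,\{s_q\})$ given by the tables with entries in $[0,W)$. It yields finitely many tables of type $\tau$ such that each tuple of clocks as above fits one of them. These tables lie in disjoint intervals, which can be placed as far to the right as we wish.

There are countably many types. Treating them one after another, we obtain a finite family $\mathcal T_\tau$ of this kind for every $\tau$, in such a way that all the chosen tables lie in pairwise disjoint intervals. From now on we use only these tables.

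{\it Step 2. The winning sets.} The {\it seats} of a table are the pairs $(j_i,s_i)$ and $(0,t_k)$. They are distinct, and no pair is a seat of two tables. To the seat $(j_i,s_i)$ we attach the following condition on $z\in\R^n$:
\begin{equation}
d_{s_i}(z_2)\ne G_i\bigl(d_{t_1}(z_1),\dots,d_{t_m}(z_1)\bigr).
\label{c1}
\end{equation}
To the seat $(0,t_k)$ we attach the condition
\begin{equation}
d_{t_k}(z_1)\ne H_k\bigl(d_{s_1}(z_2),\dots,d_{s_q}(z_2)\bigr).
\label{c2}
\end{equation}
Suppose that $(j,\ell)$ is a seat of a table whose type has first entry $w$. Let $\Omega(j,\ell)$ be the set of $z$ for which either the attached condition holds, or one of $z_1,z_2$ is not $w$-stable. If $(j,\ell)$ is not a seat, put $\Omega(j,\ell)=\R^n$. For $j\ge0$ define
$$
S_j=\bigcup_{P=1}^\infty\ \bigcap_{X=1}^\infty\ \bigcup_{L}\ \bigcap_{\ell\in L\cap[0,X]}\Omega(j,\ell),
$$
where $L$ runs over the $P$-clocks. The inner union has finitely many different terms, so $S_j$ is a Borel set.

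We claim that $f^j(S_j)$ is $\alpha$-winning. Suppose that Bob has played a ball of level $\ell$ with centre $c$. If $(j,\ell)$ is not a seat, Alice moves arbitrarily. Otherwise she computes the value $g$ of the right-hand side of the attached condition at the point $z'=f^{-j}(c)$. The left-hand side is the digit $d_\ell$ of a coordinate which $f^j$ does not change. So by Lemma 1 she can choose a ball $A$ such that the left-hand side differs from $g$ for all $z\in f^{-j}(A)$.

Let $f^j(z)$ be the outcome of the play, and consider a move of this kind. If the seat is $(j_i,s_i)$, then by (\ref{table})
$$
|z_1-z_1'|\le 2^{-s_i-j_i}\le 2^{-t_k-w}\qquad\text{for all }k .
$$
If the seat is $(0,t_k)$, then
$$
|z_2-z_2'|\le 2^{-t_k}\le 2^{-s_i-w}\qquad\text{for all }i .
$$
In both cases, if $z_1$ and $z_2$ are $w$-stable, then the right-hand side at $z$ equals $g$, and the attached condition holds. Thus $z\in\Omega(j,\ell)$ for every level $\ell$ of the play. These levels form a clock, so $z\in S_j$. This proves the claim.

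By Theorem A the Borel set
$$
S=(Y\times Y\times\R^{n-2})\cap\bigcap_{j\ge0}f^j(S_j)
$$
is $\alpha$-winning.

{\it Step 3. The intersection is empty.} Suppose that $f^j(z)\in S$ for all $j\ge0$. Then $z_1$ and $z_2$ are both $w$-stable for some $w$, and $z\in S_j$ for all $j$. Let $P(j)$ be a value of $P$ which witnesses $z\in S_j$. Put $P_0=P(0)$. For $i=1,\dots,q$ in turn, choose $j_i$ larger than its predecessors and so large that (\ref{type}) holds, and put $P_i=P(j_i)$. This defines a type $\tau$.

Take $X$ larger than all entries of the tables in $\mathcal T_\tau$, and write $j_0=0$. For $0\le i\le q$ there is a $P_i$-clock $L_i$ such that $z\in\Omega(j_i,\ell)$ for all $\ell\in L_i\cap[0,X]$. These clocks fit a table in $\mathcal T_\tau$. Since $z_1$ and $z_2$ are $w$-stable, $z$ satisfies all the conditions (\ref{c1}) and (\ref{c2}) of this table. This contradicts Lemma 3 with $a_i=d_{s_i}(z_2)$ and $e_k=d_{t_k}(z_1)$. $\square$

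\vskip+0.3cm
{\bf 4. Proof of Theorem 2.}\,\,\, It is enough to find, for each $v\ge2$, a bi-Lipschitz homeomorphism $f_v$ of $\R$ such that $\R\setminus f_v(K_v)$ is $\alpha$-winning. Indeed, the Borel set
$$
S=Y\setminus\bigcup_{v\ge2}f_v(K_v)
$$
is then $\alpha$-winning. Let $f_1$ be the identity. If $f_1(x)\in S$, then $x\in K_v$ for some $v$, and so $f_v(x)\notin S$.

Fix $v$ and put $K=K_v$, $\delta=(1-2\alpha)/8$, $J=[2^{-v-1},1-2^{-v-1}]$. The set $K$ is closed and $1$-periodic, and $2K\subset K$. It has measure zero, because almost every number has arbitrarily long blocks of zeros in its binary expansion. An {\it interval of generation $\ell$} will mean a closed dyadic interval of length $2^{-\ell}$. Choose $D\ge v+2$ so large that the union $E$ of the intervals of generation $D$ in $[0,1]$ which meet $K$ has measure less than $\delta$. Then $E\subset J$.

In what follows we ignore the values of functions at dyadic rationals. Let $\psi$ be the positive $1$-periodic step function which equals $1$ on $E$, is constant on $J\setminus E$ and on $[0,1]\setminus J$, and satisfies
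$$
\int_J\psi=2\delta,\qquad\int_0^1\psi=1 .
$$

Apply Lemma 2 successively for $P_0=1,2,3,\dots$, with $q=0$, $W=P_0+D$ and the patterns $\{a\}$, $0\le a<P_0$. Each time we start at some $u\ge2$ to the right of all the intervals already used. This gives integers $0\le\ell_1<\ell_2<\cdots$ with $\ell_{k+1}\ge\ell_k+D$ such that every clock contains one of the numbers $\ell_k+2$. Let $E_k$ be the union of the intervals of generation $\ell_k$ which meet $K$, so that $E_{k+1}\subset E_k$. Put
$$
\varphi(x)=1+\sum_{k\ge1}{\bf 1}_{E_k}(x)\bigl(\psi(2^{\ell_k}x)-1\bigr),\qquad f_v(x)=\int_0^x\varphi .
$$
If $x\in E_{k+1}$, then $2^{\ell_k}x\in E+\Z$. So the $k$-th term of the sum vanishes outside $E_k\setminus E_{k+1}$, and at each point at most one term is non-zero. Hence $\varphi$ takes only values of $\psi$, and $f_v$ is a bi-Lipschitz homeomorphism.

Let $I\subset E_k$ be an interval of generation $\ell_k$. The terms before the $k$-th vanish on $I$. The terms after it have integral zero over each interval of generation $\ell_k+D$. The endpoints of $J$ are multiples of $2^{-D}$. It follows that $f_v(I)$ has length $2^{-\ell_k}$, and that $f_v(K\cap I)$ lies in the concentric interval of length $2\delta\,2^{-\ell_k}$. Thus $Z=f_v(K)$ satisfies the hypothesis of Lemma 1 with $\ell=\ell_k+2$, for every $k$. In any play Bob eventually chooses a ball of one of these levels, and Alice then leaves $f_v(K)$ in one move. $\square$

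\vskip+0.3cm
{\bf 5. Proof of Theorem 3.}\,\,\, Theorems 3 and 4 both rest on a description of the complement of an $(\alpha,\beta)$-winning set. For a pair with $\gamma>0$ put
$$
\lambda=\alpha\beta,\qquad R=\alpha(1-\beta).
$$
Then $1-\alpha=R+\gamma$. In particular $\gamma<1$ and $R<\min(\alpha,1-\alpha)\le1/2$.

Call a set $F\subset\R^n$ {\it $(\varepsilon,\eta)$-flat} if there is a unit vector $u$ such that
$$
|\langle u,z-z'\rangle|\le\varepsilon|z-z'|+\eta\qquad\text{for all }z,z'\in F .
$$
Let $\mathbb S$ be the unit sphere in $\R^n$. For $\varepsilon\in(0,1)$ fix an integer $M(\varepsilon)\ge2$ such that each of $\mathbb S$ and $\mathbb S\times[-1,1]$ can be split into at most $M(\varepsilon)$ parts of diameter at most $\varepsilon/2$.

{\bf Lemma 4.}\,\,\, {\it Let $S$ be $(\alpha,\beta)$-winning with $\gamma>0$. Let $U\subset\R^n$ be non-empty and bounded, let $\rho_0>0$, and put $\rho_t=\lambda^t\rho_0$. Then there are sets $F_0,F_1,\dots$ such that
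$$
U\setminus S\subset\bigcup_{t\ge0}F_t ,
$$
and, for every $\varepsilon\in(0,1)$, each subset of $F_t$ of diameter at most $\varepsilon R\rho_t$ is a union of at most $M(\varepsilon)$ sets which are $(\varepsilon,2\gamma\rho_t)$-flat.}

Proof. Fix a winning strategy for Alice. We construct bounded sets $U_t$, beginning with $U_0=U$, and finite sets $X_t\subset U_t$ such that each point of $U_t$ is within $\gamma\rho_t$ of $X_t$. To each $x\in X_t$ we assign a partial play which follows the strategy and ends with Bob's move $B_t=B(x,\rho_t)$. For $t=0$ the play consists of this move alone.

Let $B(y(x),\alpha\rho_t)$ be Alice's reply in the play assigned to $x\in X_t$. The legal centres of Bob's next ball form the ball $D_t(x)=B(y(x),R\rho_t)$. Put
$$
U_{t+1}=\bigcup_{x\in X_t}D_t(x),\qquad F_t=U_t\setminus U_{t+1},
$$
and choose $X_{t+1}$. For each $x'\in X_{t+1}$ choose a {\it parent} $x\in X_t$ with $x'\in D_t(x)$. The play assigned to $x'$ is that of its parent, followed by Alice's reply and by $B(x',\rho_{t+1})$.

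Suppose that $z\in U$ lies in no $F_t$. Then $z\in U_t$ for all $t$, so for each $t$ there is $x\in X_t$ with $z\in B(x,\rho_t)$. This property passes from a point to its parent, and the sets $X_t$ are finite. By K\"onig's lemma there is an infinite play which follows the strategy and has outcome $z$. Hence $z\in S$.

Now let $F\subset F_t$ have diameter at most $\varepsilon r$, where $r=R\rho_t$, and put $\eta=2\gamma\rho_t$. Given $z\in F$, choose $x\in X_t$ with $|z-x|\le\gamma\rho_t$. We have $|x-y(x)|\le(1-\alpha)\rho_t=r+\gamma\rho_t$, and $F$ is disjoint from $D_t(x)$. So the distance $d=|z-y(x)|$ satisfies $r<d\le r+\eta$. Put $u_z=(z-y(x))/d$. If $z+h\in F$, then $|du_z+h|>r$, and therefore
$$
\langle u_z,h\rangle>-\frac{d^2-r^2}{2d}-\frac{|h|^2}{2d}\ge-\eta-\frac{\varepsilon}{2}|h| .
$$
Split $F$ into classes according to the part of $\mathbb S$ which contains $u_z$. Let $u$ be a vector in one of these parts. For all $z,z'$ in the corresponding class we get $\langle u,z'-z\rangle\ge-\eta-\varepsilon|z'-z|$. Exchanging $z$ and $z'$ shows that the class is $(\varepsilon,\eta)$-flat. $\square$

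We deduce Theorem 3 by a counting argument of the kind used for the generalised Cantor sets of D. Badziahin and S. Velani \cite{BV}. We may suppose that $I=[0,1]^n$. A {\it cube of generation $g$} is a closed dyadic subcube of $I$ with side $2^{-g}$.

Fix $i$ and an integer $k\ge2$. Apply Lemma 4 with $\alpha=1/2$, $\beta=2^{1-k}$, $U=f_i(I)$ and $\rho_0=1$, and denote the resulting sets by $F_t^{i,k}$. Here $\lambda=\gamma=2^{-k}$ and $R\ge1/4$. There is a constant $C_i$, independent of $k$ and $t$, with the following property.

$(*)$ {\it In any cube of generation $tk$, at most $C_i2^{k(n-1)}$ cubes of generation $(t+1)k$ meet the set $f_i^{-1}(F_t^{i,k})$.}

To see this, let $J$ be a cube of generation $tk$. The implied constants below depend only on $n$ and $f_i$. The set $F_t^{i,k}\cap f_i(J)$ has diameter $O(\rho_t)$. By Lemma 4 it is a union of $O(1)$ sets which have diameter at most $\rho_t/8$ and are $(1/2,\eta)$-flat, where $\eta=2\rho_{t+1}$. Take one of them, with its vector $u$. If the projections of two of its points $z,z'$ to $u^\perp$ are within $\eta$ of each other, then $|z-z'|\le 2\eta+|z-z'|/2$, so $|z-z'|\le4\eta$. Hence this set splits into $O(2^{k(n-1)})$ parts of diameter at most $4\eta$. The preimage of each part meets $O(1)$ cubes of generation $(t+1)k$. This proves $(*)$.

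Suppose that the set (\ref{int}) has dimension less than some $s\in(n-1,n)$. Put $\kappa=(2^{n-s}-1)/2$, so that $0<\kappa<1$. Cover (\ref{int}) by a family $\mathcal C$ of dyadic cubes such that the sum of the $s$-th powers of their sides is less than $3^{-n}\kappa$. Then $\mathcal C$ has fewer than $3^{-n}\kappa2^{gs}$ cubes of generation $g$, and none of generation $0$. Choose integers $k_i\ge2$ so large that
$$
\sum_iC_i2^{k_i(n-1-s)}\le\kappa .
$$
Call a cube of generation $g\ge1$ {\it forbidden} if it meets a cube of $\mathcal C$ of the same generation, or if for some $i$ and $t$ we have $g=(t+1)k_i$ and the cube meets $f_i^{-1}(F_t^{i,k_i})$. Let $N_g$ be the number of cubes of generation $g$ which lie in no forbidden cube. Then $N_0=1$, and by $(*)$
$$
N_g\ge2^nN_{g-1}-\kappa2^{gs}-\sum_{i:\ k_i|g}C_i2^{k_i(n-1)}N_{g-k_i}.
$$
Assume that $N_h\ge2^sN_{h-1}$ for $1\le h<g$. Then $2^{gs}\le2^sN_{g-1}$ and $N_{g-k}\le2^{s-ks}N_{g-1}$ for $1\le k\le g$. Therefore
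$$
N_g\ge(2^n-2\kappa2^s)N_{g-1}=2^sN_{g-1}.
$$
By induction all the $N_g$ are positive. By compactness some point $z$ lies, for every $g$, in a cube of generation $g$ which is not forbidden. Then $f_i(z)\notin F_t^{i,k_i}$ for all $i$ and $t$, so $z$ belongs to (\ref{int}). But $z$ lies in no cube of $\mathcal C$, which is a contradiction. $\square$

\vskip+0.3cm
{\bf 6. Proof of Theorem 4.}\,\,\, Alice will avoid the sets $F_t$ by getting rid of a fixed proportion of their flat pieces at each move. For hyperplanes this idea appears in Lemma 2 and Corollary 1 of \cite{MO}, and in the hyperplane percentage game of \cite{BFS}.

{\bf Lemma 5.}\,\,\, {\it Let $B=B(c,r)$, and let $\Phi_1,\dots,\Phi_k$ be $(\varepsilon,\eta)$-flat sets which meet $B$, where $\eta\le\varepsilon r$. Then there is a hyperplane whose closed $5\varepsilon r$-neighbourhood contains $\Phi_j\cap B$ for at least $k/M(\varepsilon)$ values of $j$.}

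Proof. Let $u_j$ be the vector in the definition of flatness for $\Phi_j$. Choose $z_j\in\Phi_j\cap B$ and put $a_j=\langle u_j,z_j-c\rangle/r\in[-1,1]$. Then $|\langle u_j,z-c\rangle-a_jr|\le3\varepsilon r$ for $z\in\Phi_j\cap B$. One part of $\mathbb S\times[-1,1]$ contains $(u_j,a_j)$ for at least $k/M(\varepsilon)$ values of $j$. If $(u,a)$ lies in this part, then $|\langle u,z-c\rangle-ar|\le5\varepsilon r$ for these $j$ and all $z\in\Phi_j\cap B$. $\square$

{\bf Lemma 6.}\,\,\, {\it For each $b\in(0,1/3)$ there is $C=C(n,b)$ with the following property. If $S$ is $(\alpha,\beta)$-winning for one pair with $0<\gamma\le R^C$, then Alice can win the hyperplane absolute game for $S$ with parameter $b$.}

Proof. Put $\varepsilon=b/6$, $M=M(\varepsilon)$ and $N=\lceil C'\log(1/R)\rceil$, where $C'=C'(n,b)$ is large. Let $T\ge1$ be the integer for which
\begin{equation}
\lambda^T<b^N\le\lambda^{T-1}.
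\label{T}
\end{equation}
Since $\log(1/\lambda)\ge1-\lambda\ge R$, we have $T\le2N\log(1/b)/R$. Hence
$$
M\log(MT)\le M\log\bigl(2M\log(1/b)\bigr)+M\log N+MN/C'.
$$
As $N\ge C'\log2$, the right-hand side is less than $N$ if $C'$ is large enough in terms of $n$ and $b$. Then
\begin{equation}
MT(1-1/M)^N<1 .
\label{N}
\end{equation}
Since $R<1/2$ and $b^N\ge bR^{C'\log(1/b)}$, we can choose $C=C(n,b)$ so that $\gamma\le R^C$ implies
\begin{equation}
4\gamma\le\varepsilon^2Rb^{2N}.
\label{gam}
\end{equation}

Let $U$ be Bob's first ball in the hyperplane absolute game, let $r_0$ be its radius, and put $r_i=\lambda^{iT}r_0$. Define $\rho_0$ by $2r_0=\varepsilon R\lambda^{T-1}\rho_0$, and take the sets $F_t$ from Lemma 4. For $iT\le t<(i+1)T$, (\ref{T}) and (\ref{gam}) give
\begin{equation}
2r_i\le\varepsilon R\rho_t,\qquad
2\gamma\rho_t\le\frac{4\gamma r_i}{\varepsilon R\lambda^{T-1}}\le\varepsilon b^Nr_i .
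\label{sc}
\end{equation}

If Bob's radii do not tend to zero, then the intersection of his balls contains a ball, and Alice wins because $S$ is dense. So suppose that they tend to zero. Stage $i\ge0$ begins with the first ball $B$ whose radius is at most $r_i$, and consists of Alice's replies to $B$ and to the next $N-1$ balls. The radius of $B$ exceeds $br_i$. So these $N$ balls have radii greater than $b^Nr_i$, and $b^Nr_i>r_{i+1}$ by (\ref{T}). In particular the stages do not overlap. Between stages Alice moves arbitrarily.

By (\ref{sc}) and Lemma 4, the union of the sets $F_t\cap B$ with $iT\le t<(i+1)T$ consists of at most $MT$ pieces which are $(\varepsilon,\varepsilon b^Nr_i)$-flat. At each move of stage $i$, Lemma 5 applies to the current ball and to the pieces which still meet it. If this ball has radius $r$, Alice deletes the $br$-neighbourhood of the hyperplane given by the lemma. As $5\varepsilon<b$, the number of pieces which meet Bob's ball is multiplied by at most $1-1/M$. By (\ref{N}), no piece meets his ball after the stage.

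Thus the outcome lies in $U$ and in none of the sets $F_t$. By Lemma 4 it lies in $S$. $\square$

We can now finish the proof of Theorem 4. Property (v) implies (i) and (ii), since $\gamma>0$ for $\alpha\le1/2$. Each of (i) and (ii) implies (iii), since $\gamma\to0$ as $(\alpha,\beta)\to(1/2,0)$.

Assume (iii). If $\gamma\le1/2$, then $\alpha=(1-\gamma)/(2-\beta)\ge1/4$ and $R\ge(1-\beta)/4$. So along the given sequence $R$ stays bounded away from zero, while $\gamma\to0$. Lemma 6 therefore applies for every $b$, and (iv) follows.

Finally assume (iv), and let $\gamma(\alpha,\beta)>0$. We use Schmidt's escaping argument \cite{SCH}. Choose $t$ with $b=\lambda^t<\gamma/3$. In the $(\alpha,\beta)$-game Alice treats $B_0,B_t,B_{2t},\dots$ as Bob's moves in the hyperplane absolute game with parameter $b$. Suppose that her winning strategy in that game answers $B_{it}=B(x,\rho)$ by deleting a neighbourhood of the hyperplane $\langle u,z\rangle=a$. We may suppose that $|u|=1$ and $\langle u,x\rangle\ge a$. In each of the next $t$ rounds she shifts the centre as far as possible in the direction $u$. A round which begins with a ball of radius $\rho'$ then increases the scalar product of $u$ with Bob's centre by at least $(1-\alpha-R)\rho'=\gamma\rho'$. So $B_{(i+1)t}$, which has radius $b\rho$, is at distance at least $(\gamma-b)\rho>b\rho$ from the hyperplane. It is therefore a legal move in the hyperplane absolute game. Hence the outcome lies in $S$, and (v) holds. $\square$

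\end{document}
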